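# Rigidity of G-spaces over wild orbit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey proved that G-spaces over a compact *tame* orbit space are classified by the connected components of Palais' space of classifying maps. We replace tameness by a strictly weaker condition on finite coverings and Čech cohomology, and prove a converse for two strata. For abelian G we settle the problem for every compact metrizable orbit space: we determine the components, and show that the Covering Sequence Theorem holds if and only if there are only countably many G-spaces over it. In particular it holds for the orbit space of every continuous action of a compact abelian Lie group on a closed topological manifold.

## 1. Introduction

Throughout, $G$ is a compact Lie group and $Z$ is a compact metrizable space with a *type function* $\tau$. This assigns to each $z$ a conjugacy class of closed subgroups, so that every set $\{\tau\le(H)\}$ is open. A *$G$-space over $Z$* is a compact metrizable $G$-space $X$ with an identification $X/G=Z$ under which the orbit over $z$ has type $\tau(z)$. An *equivalence* is a $G$-homeomorphism covering the identity, that is, a strong equivalence in the sense of Palais. Cohomology is sheaf (Čech) cohomology.

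### Known results

Suppose $\tau$ takes values in a finite set $\mathcal O$, and the dimensions of its level sets are bounded by a function $d$. Then $Z$ is called an $(\mathcal O,d)$-space. Palais [P] showed that the equivalence classes of $G$-spaces over $Z$ correspond, by pull-back, to the path components of the space
$$\mathcal C=C^{\mathcal O}(Z,B_{\mathcal O,d})$$
of type-preserving maps to his classifying space. Ageev and Khan extended this homotopy classification; see [Kh].

Harvey calls $Z$ *tame* if, for every union $A$ of sets $\{\tau\ge(H)\}$, there are arbitrarily small type-preserving deformations of $Z\setminus A$ into compact subsets of $Z\setminus A$. For tame $(\mathcal O,d)$-spaces he proved the following [H].

* **Main Theorem.** The equivalence classes correspond to the connected components of $\mathcal C$.
* **Covering Sequence Theorem.** Let $W$ be a $G$-space with finitely many orbit types. If type-preserving embeddings $f_n:Z\to W/G$ converge to such an embedding $f_\infty$, then $f_n^*W$ is equivalent to $f_\infty^*W$ for large $n$.

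To my knowledge these are the best results so far.

### Rigidity

Let $T=\{1,2,\dots,\infty\}$ be the convergent sequence, with tails $T_m=\{t\ge m\}$. A *family* is a $G$-space $\mathcal X$ over $Z\times T$ with type function $(z,t)\mapsto\tau(z)$. Write $X_t$ for its part over $Z\times\{t\}$.

Call $Z$ **rigid** if every family is equivalent to $X_\infty\times T_m$ over some $Z\times T_m$. The equivalence can always be normalized to be the identity at $\infty$.

Rigidity implies both of Harvey's conclusions, the second in a stronger form. Let $W$ be any metrizable $G$-space, and let $f_n\to f_\infty$ be type-preserving maps $Z\to W/G$. The pull-backs form a family. So for large $n$ there are equivalences $f_\infty^*W\to f_n^*W$, and *their compositions with the projections to $W$ converge uniformly to the projection $f_\infty^*W\to W$*. Taking $W/G=B_{\mathcal O,d}$ shows that the path components of $\mathcal C$ are open, so they are its components.

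### The new hypothesis

A *filtration* is a chain of closed sets $\emptyset=A_0\subset\dots\subset A_r=Z$ with $\tau$ constant on each stratum $S_i=A_i\setminus A_{i-1}$. Put $U_i=Z\setminus A_i$. The *links* of the filtration are the following directed systems of pairs $(D,D_0)$, which we call their *members*.

* $L_k$ has the single member $(S_k,\emptyset)$.
* For $i<k$, $L_{ik}$ has the members $(N\cap S_k,\ N\cap O\cap S_k)$. Here $N$ is a closed neighbourhood of $S_i$ in $U_{i-1}$, and $O$ is a closed neighbourhood of $A_{k-1}\setminus A_i$ in $U_i$. We take $O=\emptyset$ if $k=i+1$.

For a member $(D,D_0)$ put
$$Y=D\times T,\qquad Y_0=(D\times\{\infty\})\cup(D_0\times T).$$
To *shrink* is to pass to a smaller member and to a tail of $T$, restricting all data and keeping the notation. If $\mathcal M$ is a local system on a member of a link $L$, put $H^q(L;\mathcal M)=\varinjlim H^q(D,D_0;\mathcal M)$, the limit being over smaller members. A finite covering $\tilde D$ of a member defines $H^q(\tilde L;\mathbb Z)$ in the same way.

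**Definition.** The filtration is **cohomologically tame** if every member of every link satisfies:

* **(F1)** For every finite covering of $Y$, each section over $Y_0$ extends over $Y$ after shrinking.
* **(F2)** For every finite covering $\tilde D$ of $D$, the groups $H^q(\tilde L;\mathbb Z)$ are countable.

For example, let $S_k$ be a connected polyhedron. The $n$-sheeted coverings of $S_k\times T$ are given by convergent sequences in the compact space $\mathrm{Hom}(\pi_1S_k,\Sigma_n)$. So (F1) for $L_k$ says that $\pi_1S_k$ has finitely many subgroups of each finite index. Condition (F2) says that the finite coverings of $S_k$ have finitely generated homology groups.

### New results

**Theorem A.** If $Z$ is finite-dimensional and has a cohomologically tame filtration, then $Z$ is rigid. Every tame $(\mathcal O,d)$-space has such a filtration.

**Theorem B.** Let $Z$ be a finite-dimensional compact metrizable space and $A\subset Z$ closed. The following are equivalent.

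1. The filtration $A\subset Z$ is cohomologically tame.
2. For all compact Lie groups $H\subset G$, the space $Z\times S^1$, with type $(H)$ on $A\times S^1$ and trivial isotropy elsewhere, is rigid.

For abelian $G$ write $\tau(z)=H_z$. Let $\Lambda$ be the subsheaf of the constant sheaf $\hat G$ whose stalk at $z$ consists of the characters trivial on $H_z$.

**Theorem C.** Let $G$ be abelian and $Z$ arbitrary, possibly infinite-dimensional and with infinitely many types.

1. The equivalence classes of $G$-spaces over $Z$ correspond to the elements of $\mathcal G=\mathrm{Ext}^2_Z(\Lambda,\mathbb Z)$.
2. If $\mathcal G$ is countable, then $Z$ is rigid. Otherwise $|\mathcal G|=2^{\aleph_0}$, and *every* $G$-space over $Z$ is the limit $X_\infty$ of a family in which no $X_n$ with $n<\infty$ is equivalent to it.
3. Let $\mathcal G_0$ be the set of classes of limits of families whose terms $X_n$, $n<\infty$, have class $0$. It is a subgroup of cardinality $1$ or $2^{\aleph_0}$. If $Z$ is an $(\mathcal O,d)$-space, the components of $\mathcal C$ correspond to the elements of $\mathcal G/\mathcal G_0$.

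Thus, for abelian $G$, the Covering Sequence Theorem holds exactly when $\mathcal G$ is countable. The conclusion of the Main Theorem holds exactly when $\mathcal G_0=0$.

**Theorem D.** Let a compact abelian Lie group act continuously on a closed topological manifold $M$, and let $Z=M/G$. Then $\mathcal G$ is finitely generated, so $Z$ is rigid.

Section 8 gives non-tame examples for Theorems A and D. It also shows that countability of the set of classes does not imply rigidity for non-abelian $G$. I do not claim a converse to Theorem A for three or more strata.

**Credits for methods.** Polish groups of Čech cochains, and phantom classes as the closure of zero, are studied systematically in [BLP]. The resolution in §2 is standard cohomological descent. Theorem C(1) adapts the familiar description of torsors under diagonalizable groups as extensions of the character group.

**Standard facts.** We use the following; see [B].

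* A metrizable $G$-space with one orbit type $(H)$ is a bundle with group $W_H=N_G(H)/H$.
* The space $(G/H)^K$ consists of finitely many $W_K$-orbits.
* A $G$-map from a closed invariant subset of a metrizable $G$-space to a closed smooth $G$-manifold extends to an invariant neighbourhood. Hence equivariant homotopy extension holds for such targets.
* If $\Gamma\subset\mathrm U(a)$ is closed, principal $\Gamma$-bundles over a finite-dimensional separable metrizable space are pulled back from $\mathrm U(a+b)/\mathrm U(b)\to\mathrm U(a+b)/(\Gamma\times\mathrm U(b))$ for large $b$.

## 2. Countability and convergent sequences

**Lemma 1.** Let $\mathsf K$ be a cochain complex of Polish abelian groups with continuous differential $\delta$.

1. If $H^q(\mathsf K)$ is countable and $c_n\to0$ are $q$-cocycles, then $c_n=\delta b_n$ for large $n$, with $b_n\to0$.
2. Otherwise $|H^q(\mathsf K)|=2^{\aleph_0}$, and there are $q$-cocycles $c_n\to0$ none of which is a coboundary.

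*Proof.* The coboundaries $\mathsf B^q$ form an analytic subgroup of the Polish group $\mathsf Z^q$ of cocycles. So $\mathsf B^q$ has the Baire property.

If $\mathsf B^q$ is non-meagre, it is open by Pettis' theorem [Ke, 9.9]. It is then closed and of countable index. By the open mapping theorem $\delta:\mathsf K^{q-1}\to\mathsf B^q$ is open, so null sequences lift to null sequences.

If $\mathsf B^q$ is meagre, it contains no neighbourhood of $0$, and it has index $2^{\aleph_0}$ by Mycielski's theorem [Ke, 19.1]. ∎

Fix a continuous surjection from the Cantor set $\mathfrak C$ onto $Z$. For a locally closed set $V\subset Z$, let $\epsilon_b:V_b\to V$ be the $(b+1)$-fold fibre power of the part of $\mathfrak C$ over $V$. The map $\epsilon_b$ is proper. The space $V_b$ is locally compact, second countable and zero-dimensional, so all sheaves on it are soft.

For a sheaf $\mathcal F$ on $V$, the sheaves $\mathcal S^b\mathcal F=\epsilon_{b*}\epsilon_b^*\mathcal F$, with the alternating differential, form a soft resolution of $\mathcal F$. Indeed, the stalk at $v$ consists of the locally constant functions $\epsilon_0^{-1}(v)^{b+1}\to\mathcal F_v$, and inserting a chosen point of the fibre contracts the augmented complex. Hence the complex
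$$\mathsf K^b(V;\mathcal F)=\Gamma(V_b;\epsilon_b^*\mathcal F)$$
computes $H^*(V;\mathcal F)$. The sections vanishing over a closed subset compute relative cohomology.

Suppose $\mathcal F$ is the extension by zero of a local system of countable groups on an open subset of $V$. Partitioning $V_b$ into compact open sets shows that $\mathsf K^b$ is a countable product of countable groups. It is thus a Polish group, in which convergence means eventual equality on each compact set. The same construction over $V\times T$, using $\mathfrak C\times T$, gives the complex $C(T,\mathsf K)$ of convergent sequences.

**Lemma 2.** Let $\mathcal M$ be a local system of countable abelian groups on a member of a link $L$. Then $H^q(L;\mathcal M)$ is countable if and only if, for all smaller members, every class in $H^q(Y,Y_0;\mathcal M)$ vanishes after shrinking.

*Proof.* By Lemma 1 it suffices to find a Polish complex that computes $H^*(L;\mathcal M)$, and whose null sequences compute the limit of $H^*(Y,Y_0;\mathcal M)$ over members. For $L_k$ take $\mathsf K(S_k;\mathcal M)$.

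For $L_{ik}$, let $\mathcal M$ be defined on $N\cap S_k$. Extend it by zero to a sheaf $\mathcal F$ on $V=N\cap A_k$, and put $V'=V\setminus S_i$. By properness, an element of $\mathsf K(V';\mathcal F)$ vanishes over a neighbourhood of $V'\cap A_{k-1}$. So it defines an element of the direct limit of the relative complexes of the members.

This map to the direct limit is onto, by softness. Its kernel consists of the sections vanishing over a neighbourhood of $S_i$, and so equals $\mathsf K(V;\mathcal F)$. Since $T$ is compact, the same argument applies over $V\times T$ to sections vanishing at $\infty$. The mapping cone of $\mathsf K(V;\mathcal F)\to\mathsf K(V';\mathcal F)$ is therefore the required complex. ∎

**Lemma 3.** Assume (F2) and $\dim Z<\infty$. Let $\Phi$ be a finite group, and let $\mathcal M$ be associated to a principal $\Phi$-bundle and a finitely generated $\mathbb Z\Phi$-module. Then all $H^q(L;\mathcal M)$ are countable.

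*Proof.* For free modules this is (F2). In general choose an exact sequence $0\to\mathcal M'\to\mathcal M''\to\mathcal M\to0$ of such systems with $\mathcal M''$ free. Cohomology vanishes in large degrees, so the long exact sequence gives the result by descending induction on $q$. ∎

## 3. Cohomologically tame spaces are rigid

**Lemma 4.** Assume $\dim Z<\infty$, and let $(D,D_0)$ be a member of a link satisfying (F1) and (F2). Let $\mathcal H\to D$ be a bundle with compact Lie structure group $\Gamma$, whose fibre is a finite union of $\Gamma$-orbits. Let $s=(s_t)$ be a section of $\mathcal H\times T\to Y$ with $s_t=s_\infty$ on $D_0$. Then, after shrinking, $s$ is homotopic through sections, rel $Y_0$, to the constant family $s_\infty$.

*Proof.* Divide $D$ into finitely many clopen pieces, according to the $\Gamma$-orbit containing $s_\infty$. We may treat one piece at a time, replacing the data on the other pieces by a trivial bundle and a constant section. So assume $s_\infty$ lies in one orbit $\Gamma/\Delta$. It reduces the structure group to $\Delta$, and becomes the *base section* given by the $\Delta$-fixed point $e\Delta$.

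Consider the set where $s$ and the base section lie in different components of the fibre. It is clopen and misses $Y_0$. By Lemma 2 in degree $0$, it is empty after shrinking. So we may take the fibre to be $\Gamma^0/(\Gamma^0\cap\Delta)$.

This fibre is finitely covered by $F=\Gamma^0/\Delta^0$, equivariantly for the conjugation action of $\Delta$. Pulling the resulting covering of $\mathcal H$ back along $s$ gives a finite covering of $Y$, with the base point as a section over $Y_0$. By (F1), after shrinking, $s$ lifts to the bundle with fibre $F$, and the lift is the base section on $Y_0$. So we may take the fibre to be $F$. This is a connected closed manifold, simple in all degrees [S, 16.11]. Its homotopy groups are therefore finitely generated $\mathbb Z[\pi_0\Delta]$-modules.

We use the following consequence of the description of Čech cohomology by nerves.

> (Č) If a map from $(Y,Y_0)$ to a polyhedral pair $(P,Q)$ kills a cohomology class with local coefficients, then it factors up to homotopy through a simplicial map $(P',Q')\to(P,Q)$ that kills the class, with $\dim P'\le\dim Z$.

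Classify the $\Delta$-bundle by a map to a closed manifold $Q$. Let $P\to Q$ be the associated $F$-bundle, containing $Q$ as its base section. Then $s$ defines a map $f:(Y,Y_0)\to(P,Q)$. It is the pull-back under $f$ of the diagonal section $\sigma$ of $P\times_QP\to P$, and $\sigma$ equals the base section over $Q$.

We claim that for each $q\ge0$, after shrinking, $f$ factors up to homotopy through a polyhedral pair $(P',Q')$ with two properties. First, $\dim P'\le\dim Z$. Second, the pull-back of $\sigma$ to $P'$ can be deformed rel $Q'$ to equal the base section on the $q$-skeleton.

For $q=0$, take a nerve and use that $F$ is connected. Given the claim for $q$, the obstruction to treating the $(q+1)$-skeleton lies in $H^{q+1}(P',Q';\pi_{q+1}F)$, with local coefficients [S, Part III]. On $Y$ these coefficients are pulled back from a system on $D$ of the kind in Lemma 3. By Lemmas 2 and 3, the obstruction vanishes on $(Y,Y_0)$ after shrinking. Now (Č) gives the claim for $q+1$.

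For $q=\dim Z$, the pull-back of $\sigma$ is homotopic rel $Q'$ to the base section. The covering homotopy theorem for principal $\Delta$-bundles transfers this conclusion to $s$, rel $Y_0$. ∎

Give $G$ a bi-invariant metric, and each orbit of type $(H)$ the quotient metric. Choose $\rho>0$ below the injectivity radius of $G/H$. If $a,b$ lie in one such orbit and $d(a,b)<\rho$, there is a unique $\xi(a,b)\in\mathfrak g_a^\perp$ of length less than $\rho$ with $b=\exp(\xi(a,b))\,a$. The function $\xi$ is continuous, and $\xi(ga,gb)=\mathrm{Ad}_g\,\xi(a,b)$.

Let $G$ act on itself by conjugation. A $G$-map $\gamma:\Omega\to G$ satisfies $\gamma(\gamma(y)y)=\gamma(y)$. So $y\mapsto\gamma(y)y$ is a self-equivalence of $\Omega$, with inverse $y\mapsto\gamma(y)^{-1}y$.

**Lemma 5.** Let $\Omega$ and $E$ be metrizable $G$-spaces, $E$ having the single type $(H)$. Let $p^u:\Omega\to E$, $u\in[0,1]$, be a $G$-homotopy each of whose tracks stays in one orbit. Then there is a $G$-homotopy $\gamma^u:\Omega\to G$ with $\gamma^0=1$ and $p^u(y)=\gamma^u(y)p^0(y)$. Moreover $\gamma^u(y)=1$ whenever the track of $y$ is constant.

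*Proof.* A partition of unity gives a continuous invariant function $\eta:\Omega\to(0,1]$ with $d(p^u(y),p^v(y))<\rho$ for $|u-v|\le\eta(y)$. Put $u_j=\min(u,j\eta(y))$ and
$$\gamma^u(y)=\cdots\exp\xi\big(p^{u_1}(y),p^{u_2}(y)\big)\cdot\exp\xi\big(p^{u_0}(y),p^{u_1}(y)\big).$$
Locally only finitely many factors differ from $1$, and the stated properties follow. ∎

**Proof of the first assertion of Theorem A.** Let $\mathcal X$ be a family and put $X=X_\infty$. We pass to tails of $T$ freely. By descending induction on $i$ we construct an equivalence
$$\Psi:X|_{U_i}\times T\to\mathcal X|_{U_i\times T}$$
that is the identity at $\infty$. The induction starts with $U_r=\emptyset$. Assume $\Psi$ is given over $U_i$, and let $(H)$ be the type of $S_i$.

*Step 1. There are a closed neighbourhood $N$ of $S_i$ in $U_{i-1}$, a $G$-space $E$ of the single type $(H)$ with $E/G=N$, and a $G$-map $\Pi:\mathcal X|_{N\times T}\to E$ covering the projection $N\times T\to N$.*

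Classify the $W_H$-bundle $\mathcal X|_{S_i\times T}$ by a Stiefel manifold $V$. This gives a $G$-map from $\mathcal X|_{S_i\times T}$ to the closed manifold $E'=G/H\times_{W_H}V$. Extend it to an invariant neighbourhood. As $T$ is compact, this neighbourhood contains some $\mathcal X|_{N\times T}$.

Let $f:N\times T\to E'/G=V/W_H$ be the induced map. Its target is homogeneous. By Lemma 4 for $L_i$, the restriction of $f$ to $S_i\times T$ is homotopic to the constant family $f_\infty$. The target is an ANR, so the same holds on $N\times T$ after decreasing $N$. Hence $f^*E'\cong E\times T$ with $E=f_\infty^*E'$, and we obtain $\Pi$.

*Step 2. After decreasing $N$ and changing $\Psi$, the maps*
$$p(x,t)=\Pi\Psi(x,t),\qquad p'(x,t)=\Pi(x)$$
*agree on $X|_{N\setminus S_i}\times T$.*

They already agree at $t=\infty$. We make them agree over $N\cap(A_k\setminus A_i)$, by induction on $k$. The case $k=i$ is vacuous. Suppose they agree over $N\cap(A_{k-1}\setminus A_i)$.

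Consider the set of $z\in N\setminus S_i$ over which $d(p,p')\ge\rho$ somewhere. It is closed in $U_i$ and misses $A_{k-1}$. Choose $\phi:U_i\to[0,1]$ with support missing this set, and equal to $1$ on a closed neighbourhood $O$ of $A_{k-1}\setminus A_i$. The homotopy $\exp(u\phi\,\xi(p,p'))\,p$ deforms $p$ to a map $p''$ that equals $p'$ over $N\cap O$.

Let $(K)$ be the type of $S_k$. Over $D=N\cap S_k$, the $G$-maps $X\to E$ covering the identity are the sections of a bundle with fibre $(G/H)^K$ and group $W_K\times W_H$. Apply Lemma 4 for $L_{ik}$. After shrinking, $p''$ is homotopic to $p'$ over $D$, by a homotopy that is stationary over $O$ and at $t=\infty$. Extend this homotopy by the stationary one over $A_{k-1}$. The extension is continuous because $O$ is a neighbourhood.

We now have a $G$-homotopy from $p$ to $p'$, covering the projection and stationary at $t=\infty$, on
$$\Omega=X|_{N\cap(A_k\setminus A_i)}\times T.$$
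This is a closed subset of $X|_{U_i}\times T$. Take $\gamma^u$ from Lemma 5. Extend it by $1$ over $t=\infty$, and then over $X|_{U_i}\times T$ by equivariant homotopy extension. Replace $\Psi$ by $y\mapsto\Psi(\gamma^1(y)y)$. For $y\in\Omega$ we have
$$\Pi\Psi(\gamma^1(y)y)=\gamma^1(y)p(y)=p'(y).$$
This completes the induction on $k$.

*Step 3. Extension over $S_i$.*

Over $S_i\times T$, the map $\Pi$ sends each orbit bijectively to an orbit, since both have type $(H)$. So $\Psi$ extends uniquely to an equivariant bijection over $U_{i-1}\times T$ with $\Pi\Psi(x,t)=\Pi(x)$ over all of $N$.

Let $(x_n,t_n)\to(x,t)$, where $x$ lies over $z\in S_i$. Any cluster point $y$ of $\Psi(x_n,t_n)$ in the compact space $\mathcal X$ lies over $(z,t)$ and satisfies $\Pi(y)=\Pi(x)$. Hence $y=\Psi(x,t)$, and $\Psi$ is continuous. Orbit maps are proper, so $\Psi$ is proper and thus a homeomorphism.

The induction ends at $U_0=Z$. ∎

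## 4. Tame spaces are cohomologically tame

**Lemma 6.** Suppose that for each member $(D,D_0)$ of a link there are a smaller member $(D',D_0')$, a compact set $C\subset D$, and a homotopy $h_u:(D',D'_0)\to(D,D_0)$ from the inclusion to a map into $D_0\cup C$. Then (F1) and (F2) hold.

*Proof.* A section of a covering over $Y_0$ extends to a neighbourhood, and hence over $(D_0\cup C)\times T_m$ for some $m$. Lift $h\times\mathrm{id}$ backwards from this section. This gives a section over $D'\times T_m$. By uniqueness of path lifting it extends the given one, which proves (F1).

By excision and continuity of cohomology on compact pairs, any class in $H^q(Y,Y_0;\mathcal M)$ vanishes on the part of the pair lying in $(D_0\cup C)\times T_m$, for some $m$. By homotopy invariance it vanishes on the shrunken pair given by $(D',D_0')$ and $T_m$. Lemma 2, applied to the direct image of $\mathbb Z$ from $\tilde D$, gives (F2). ∎

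**Proof of the second assertion of Theorem A.** List the types with larger ones first, and let the $S_i$ be the level sets of $\tau$. Then tameness applies to each $A_i$. Deforming $U_{k-1}$ into a compact subset verifies the hypothesis of Lemma 6 for $L_k$.

For $L_{ik}$, let $N$ and $O$ be given. Choose, in order:

* a closed neighbourhood $N_1\subset\operatorname{int}N$ of $S_i$;
* a type-preserving deformation $h^1$ of $U_{i-1}$ into a compact subset $C_1$;
* a closed neighbourhood $N'$ of $S_i$ whose $h^1$-tracks lie in $N_1$;
* a type-preserving deformation $h^2$ of $U_i$ into a compact subset $C_2$, so small that tracks starting in the compact set $C_1\cap N_1$ stay in $N$.

Let $h$ be $h^1|_{U_i}$ followed by $h^2$. Choose a closed neighbourhood $O'$ of $A_{k-1}\setminus A_i$ whose $h$-tracks lie in $O$. Lemma 6 applies to the member given by $N'$ and $O'$, with $C=(C_2\cap N\cap A_k)\setminus\operatorname{int}O$. ∎

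## 5. Proof of Theorem B

In this section all members have $D_0=\emptyset$.

**(1) implies (2).** The sets $D\times S^1$ are cofinal in the links of $Z\times S^1$. A finite covering of $D\times S^1$ is the mapping torus of an automorphism of a finite covering of $D$. So the Wang sequence gives (F2).

Likewise, a finite covering of $Y\times S^1$ is the mapping torus of an automorphism $\theta$ of a covering of $Y$, and its sections are the $\theta$-fixed sections of that covering. Extend such a section from $Y_0$ to $Y$ by (F1). The set where the extension is not $\theta$-fixed is clopen and misses $Y_0$. By Lemma 2 it disappears after shrinking. So (F1) holds for $Z\times S^1$, and Theorem A applies.

**(2) implies (1).** The compact stratum $A$ satisfies Lemma 6. Let $D$ be a member of $L_2$ or $L_{12}$.

*(a) For compact Lie $\Gamma$, every principal $\Gamma$-bundle over $D\times S^1\times T$ is a product in the $T$ direction after shrinking. Hence so is every principal $\Gamma$-bundle over $D\times T$.*

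Write $Z',A',D'$ for the products with $S^1$. For $L_2$, take $G=H=\Gamma$, add one fixed point over each point of $A'\times T$, and apply (2).

For $L_{12}$, classify the bundle by a map $f:D'\times T\to G/H$, where $G=\mathrm U(a+b)$ and $H=\Gamma\times\mathrm U(b)$. Embed $G/H$ equivariantly in a representation. Choose $\phi:Z'\to[0,1]$ equal to $1$ near $A'$ and supported in the interior of $D'\cup A'$. Regarding elements of $G$ as matrices, let
$$\mathcal X=\big\{\big(z,t,\ d(z,A')\,g,\ \phi(z)\,gf(z,t)\big):z\notin A',\ t\in T,\ g\in G\big\}\ \cup\ \big(A'\times T\times\{0\}\times G/H\big).$$
This is a family of the type in (2).

Off $A'$, a normalized trivialization of $\mathcal X$ has the form $g\mapsto g\gamma(z,t)$. By uniform continuity of its last coordinate, $\gamma(z,t)f(z,t)\to f(z,\infty)$ uniformly where $\phi=1$. So after shrinking, $\gamma f$ is homotopic to the constant family $f_\infty$. The maps $\gamma f$ and $f$ classify isomorphic bundles, which proves (a).

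Taking $\Gamma=\Sigma_n$ gives (F1).

*(b) If $\tilde D\to D$ is an $n$-sheeted covering, every map $s:\tilde D\times T\to S^q$ is homotopic to the constant family $s_\infty$ after shrinking.*

The group $\Gamma=\mathrm O(q+1)\wr\Sigma_n$ acts transitively on $(S^q)^n=\Gamma/\Delta$. Let $R\to D$ be the principal $\Gamma$-bundle induced from $\tilde D$. Then $s$ is a section of $(R/\Delta)\times T$, that is, a reduction of $R\times T$ to $\Delta$.

By (a) this reduction is a product after shrinking. So $s_t=\gamma_ts_\infty$ for an automorphism $\gamma$ of $R\times T$ with $\gamma_\infty=1$. By (a) again, the mapping torus of $\gamma$ becomes isomorphic to $R\times S^1\times T$. Hence $\gamma$ becomes homotopic to the identity, which proves (b).

*(c) Condition (F2) holds.*

Otherwise fix a covering for which it fails, and let $q$ be maximal with $H^q(\tilde L;\mathbb Z)$ uncountable. Then $H^j(\tilde L;\pi)$ is countable for all $j>q$ and all finitely generated abelian groups $\pi$. By Lemma 2, some class $c\in H^q(\tilde Y,\tilde Y_0;\mathbb Z)$ survives all shrinking.

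If $q=0$, applying (b) to the indicator function of $\{c\ne0\}$ gives a contradiction.

If $q\ge1$, represent $c$ on a finite-dimensional nerve. On the $(q+1)$-skeleton it is induced by a map of pairs to $(S^q,*)$. The further extension obstructions lie in $H^{j+1}(\,\cdot\,;\pi_jS^q)$ with $j>q$. Lemma 2 and (Č) remove them one at a time, as in Lemma 4. So after shrinking, $c$ is induced by a map $(\tilde Y,\tilde Y_0)\to(S^q,*)$.

By (b) this map becomes null-homotopic. Since $\tilde Y_0=\tilde D\times\{\infty\}$ is a retract of $\tilde Y$, relative cohomology injects into absolute cohomology. So $c$ vanishes after shrinking, a contradiction. ∎

## 6. Proof of Theorem C

Let $\mathcal R$ and $\mathcal T$ be the sheaves of continuous real-valued and circle-valued functions.

**Part (1).** For a $G$-space $X$ over $Z$, let $\mathcal E(X)$ be the sheaf on $Z$ of continuous circle-valued functions $e$ on invariant open sets that satisfy, locally on $Z$, $e(gx)=\chi_e(g)e(x)$ for a character $\chi_e$. The sequence
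$$0\to\mathcal T\to\mathcal E(X)\to\Lambda\to0$$
is exact. For surjectivity, extend an eigenfunction from one orbit to a complex-valued eigenfunction by the Tietze–Gleason theorem, and normalize it near that orbit.

Conversely, let $\mathcal E$ be an extension of $\Lambda$ by $\mathcal T$. Let $X(\mathcal E)$ be the set of pairs $(z,x)$, where $x:\mathcal E_z\to S^1$ is a homomorphism extending evaluation on $\mathcal T_z$. Put $(gx)(e)=\chi_e(g)x(e)$. Since $S^1$ is divisible, the fibre over $z$ is non-empty. It is a single orbit $\hat\Lambda_z=G/H_z$. Give $X(\mathcal E)$ the coarsest topology in which the projection and all the partially defined functions $\hat e(z,x)=x(e)$, for local sections $e$, are continuous.

Choose countably many local sections $e_j$, with constant characters, whose germs map onto all stalks of $\Lambda$. Choose continuous functions $\phi_j$ whose cozero sets are the domains of the $e_j$. Every local section is locally $fe_j$ for some $j$ and some $f$ in $\mathcal T$. So the functions $\phi_j\hat e_j$ embed $X(\mathcal E)$ equivariantly in $Z\times\mathbb C^{\mathbb N}$.

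A sequence $(z_n,x_n)$ with $z_n\to z$ has the cluster point $(z,x)$, where $x(e)$ is the limit of $x_n(e)$ along a fixed non-principal ultrafilter. So $X(\mathcal E)$ is compact, and is a $G$-space over $Z$.

The map $e\mapsto\hat e$ is a morphism of extensions $\mathcal E\to\mathcal E(X(\mathcal E))$, hence an isomorphism. Evaluation $X\to X(\mathcal E(X))$ is a continuous $G$-map over $Z$, hence an equivalence. Thus $G$-spaces over $Z$ are classified by $\mathrm{Ext}^1(\Lambda,\mathcal T)$.

By the exponential sequence, it remains to show $\mathrm{Ext}^i(\Lambda,\mathcal R)=0$ for $i>0$. Since $\mathcal R$ is a sheaf of $\mathbb Q$-vector spaces, we may replace $\Lambda$ by $\Lambda\otimes\mathbb Q$. We prove the vanishing for every sheaf of subspaces $\mathcal V\subset\mathbb Q^n$ on every metrizable space, by induction on $n$. The case $n=0$ is trivial.

The sheaf $\mathcal V$ is extended by zero from the open set where its stalks are non-zero. By adjunction we may restrict to that set. There $\mathcal V$ is locally of the form $\mathbb Q\oplus\mathcal V'$ with $\mathcal V'\subset\mathbb Q^{n-1}$. By induction and the fineness of $\mathcal R$, the sheaves $\mathcal Ext^i(\mathcal V,\mathcal R)$ vanish for $i>0$. The sheaf $\mathcal Hom(\mathcal V,\mathcal R)$ is an $\mathcal R$-module, hence fine. The local-to-global spectral sequence completes the induction.

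This proves (1). Restricting eigenfunctions shows that the classification commutes with restriction to closed subsets.

**Part (2).** Choose a resolution $\mathcal P_\bullet\to\Lambda$ in which each $\mathcal P_a=\bigoplus_j\mathbb Z_{O_{aj}}$ is a countable sum of constant sheaves on open sets, extended by zero. Explicitly, $\mathcal P_0$ has one summand for each character, on the open set where it lies in $\Lambda$. The sheaf $\mathcal P_{a+1}$ has one summand for each finite integer combination of generators of $\mathcal P_a$, on the open set where that combination is defined and lies in the kernel.

The sheaves $\mathcal S^b\mathbb Z$ of §2 are acyclic on all open sets. So $\mathrm{Ext}^*(\Lambda,\mathbb Z)$ is computed by the total complex $\mathsf K$ of
$$\mathrm{Hom}(\mathcal P_a,\mathcal S^b\mathbb Z)=\prod_j\mathsf K^b(O_{aj};\mathbb Z).$$
Each term of $\mathsf K$ is a countable product of countable discrete groups, and the differential is continuous.

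Over $Z\times T$ the same construction gives $C(T,\mathsf K)$. By (1), families are classified by $H^2(C(T,\mathsf K))$. A convergent sequence of cocycles $(c_t)$ corresponds to a family in which $X_t$ has class $[c_t]$.

If $\mathcal G$ is countable, Lemma 1(1) makes $(c_t)$ cohomologous, on a tail, to the constant sequence $c_\infty$. This is rigidity.

Otherwise $|\mathcal G|=2^{\aleph_0}$, and we take $c_n\to0$ as in Lemma 1(2). For any cocycle $c$, the sequence $c+c_n$ gives the required family with limit of class $[c]$.

**Part (3).** The description of families gives $\mathcal G_0=\overline{\mathsf B^2}/\mathsf B^2$. Apply the dichotomy in the proof of Lemma 1 to the dense analytic subgroup $\mathsf B^2$ of $\overline{\mathsf B^2}$. Either it is open, and hence everything, or it has index $2^{\aleph_0}$.

Let $\mathsf V\supset\mathsf B^2$ be an open subgroup of $\mathsf Z^2$. A convergent sequence in the metrizable space $\mathcal C$ gives a family, and hence a convergent sequence of cocycles. So the map $\mathcal C\to\mathsf Z^2/\mathsf V$ is locally constant. The open subgroups of $\mathsf Z^2$ form a basis at $0$, so these subgroups $\mathsf V$ intersect in $\overline{\mathsf B^2}$. Hence $\mathcal C\to\mathcal G/\mathcal G_0$ is constant on components. It is onto by Palais' theorem.

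Conversely, let $c-c'\in\overline{\mathsf B^2}$, and choose $c_n\in c'+\mathsf B^2$ converging to $c$. Since $Z\times T$ is an $(\mathcal O,d)$-space, Palais' theorem classifies the resulting family by a convergent sequence $f_n\to f_\infty$ in $\mathcal C$. All the $f_n$ lie in the path component of $[c']$, and $f_\infty$ lies in that of $[c]$. So these two path components lie in one component. ∎

## 7. Proof of Theorem D

Let $R$ be $\mathbb Z$ or $\mathbb F_p$. Call a space *$R$-finite* if its total cohomology with coefficients in $R$ is finitely generated. Call a compact abelian Lie group *$R$-toral* if it is connected (for $R=\mathbb Z$), or if its component group is a $p$-group (for $R=\mathbb F_p$). The next lemma is classical Smith theory.

**Lemma 7.** Let a compact abelian Lie group $K$ act with finitely many orbit types on an $R$-finite, finite-dimensional, separable metrizable space $V$. Then $V/K$ is $R$-finite. If $K$ is $R$-toral, then $V^K$ is $R$-finite.

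*Proof.* By induction along a chain of subgroups, we may assume that $K$ is a circle or has prime order $\ell$.

Let $K=\mathbb Z/\ell$. For $R=\mathbb F_\ell$, both claims are Smith's theorem [B, III.7]. For the other $R$ only the quotient is at issue, and by the transfer the kernel of $H^*(V/K;R)\to H^*(V;R)$ is killed by $\ell$. For $R=\mathbb F_p$ with $p\ne\ell$ this kernel is zero. For $R=\mathbb Z$ it lies in the Bockstein image of the finite group $H^*(V/K;\mathbb F_\ell)$.

Let $K$ be a circle. Dividing by a finite subgroup, we may assume the action is free off $F=V^K$. Borel cohomology $H_K^*(V)$ is finitely generated in each degree, and $H_K^*(V,F)=H^*(V/K,F)$ vanishes in large degrees. So $H_K^j(F)=\bigoplus_{i\ge0}H^{j-2i}(F)$ is finitely generated for large $j$, and $F$ is $R$-finite. The exact sequences of the pairs then show that $V/K$ is $R$-finite. ∎

An action on a closed manifold has finitely many orbit types [B, IV.10]. Let $F\subset M$ be a finite, possibly empty, union of fixed sets of $R$-toral subgroups. Call $U=(M\setminus F)/G$ an *$R$-basic* open subset of $Z$.

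*Every $R$-basic set is $R$-finite.* Products of $R$-toral subgroups are $R$-toral, so $F$ is $R$-finite by Lemma 7 and Mayer–Vietoris. If $M$ is $R$-orientable, then $M\setminus F$ is $R$-finite by Poincaré–Alexander duality, and Lemma 7 applies. Otherwise $R\ne\mathbb F_2$, and we lift the action canonically to the orientation cover. An $R$-toral group then has no closed subgroup of index two, so its fixed set upstairs is the full preimage of its fixed set in $M$. We argue upstairs and divide by $G\times\mathbb Z/2$.

Call a sheaf $\mathcal F$ on $Z$ *good* if all the groups $\mathrm{Ext}^q(\mathcal F,\mathbb Z)$ are finitely generated. If two terms of a short exact sequence are good, so is the third. We have
$$\mathrm{Ext}^q(\mathbb Z_U,\mathbb Z)=H^q(U;\mathbb Z),\qquad \mathrm{Ext}^q((\mathbb F_p)_U,\mathbb Z)=H^{q-1}(U;\mathbb F_p).$$
So $R_{U\setminus U'}$ is good whenever $U'\subset U$ are $R$-basic. The constant sheaf $\hat G$ is also good. It remains to show that $\mathcal Q=\hat G/\Lambda$, with stalks $\hat H_z$, is good.

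Let $\mathcal Q_{\mathbb Z}$ be $\mathcal Q$ modulo torsion, and let $\mathcal Q_{\mathbb F_p}$ be its $p$-primary torsion subsheaf. Only finitely many of these sheaves are non-zero, so it suffices to treat each $\mathcal Q_R$.

Partition $Z$ according to the largest $R$-toral subgroup $K$ of $H_z$. List the finitely many groups $K$ that occur, with larger ones first. The pieces are then the successive differences of a chain of $R$-basic sets. On the piece belonging to $K$, restriction of characters to $K$ identifies $\mathcal Q_R$ with a constant sheaf. Its stalk is the lattice $\hat K$ if $R=\mathbb Z$, and the finite $p$-group $\mathrm{Tors}\,\hat K$ if $R=\mathbb F_p$.

So $\mathcal Q_R$ is a finite iterated extension of sheaves $R_{U\setminus U'}$, and is good. Hence $\Lambda$ is good, and Theorem C applies. ∎

## 8. Examples

In a tame space each level set of $\tau$ deforms into a compact subset of itself. If that level set is a connected polyhedron, its fundamental group is therefore finitely generated.

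**Theorem A is strictly stronger than Harvey's theorem.** The standard presentation complex of Higman's group [Hi] is finite and acyclic. Its fundamental group is infinite and has no non-trivial finite quotients. Form $Z$ by attaching copies of it to $[0,1]$ at the points $1/n$, with diameters tending to $0$. Give $Z\setminus\{0\}$ one type, and $0$ a larger type.

The links $L_2$ and $L_{12}$ have cofinal members that are connected acyclic polyhedra with only trivial finite coverings. So $Z$ is cohomologically tame, and rigid for every $G$. It is not tame, because $\pi_1(Z\setminus\{0\})$ is not finitely generated.

**A $T^2$-action on $S^6$ with non-tame orbit space.** Let $Q$ be a compact contractible smooth $4$-manifold whose boundary $\Sigma$ is not simply connected. Rotating $D^2$ gives a circle action on $\partial(Q\times D^2)\cong S^5$ with fixed set $\Sigma$. Removing a small open ball about a fixed point gives an action on a $5$-ball that is linear on the boundary.

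Let a circle rotate the last two coordinates of $[0,\infty)\times\mathbb R^4$. Insert the action just described into disjoint interior balls, centred on the fixed set and converging to the origin. Spin the half-space about its boundary with a second circle, and add a point at infinity. This gives a torus action on $S^6$.

One level set of $\tau$ is $\mathbb R^3\#\Sigma\#\Sigma\#\cdots$, so the orbit space is not tame. It is rigid by Theorem D.

**The subgroup $\mathcal G_0$ can be non-zero.** Let $U$ be the mapping telescope of a sequence of degree-two maps of the circle, and $Z$ its one-point compactification. Take $G=S^1$, with trivial isotropy on $U$ and a fixed point at infinity. Then $\Lambda=\mathbb Z_U$, and
$$\mathcal G=H^2(U;\mathbb Z)=\mathrm{Ext}(\mathbb Z[\tfrac12],\mathbb Z)\neq0.$$
Every class vanishes on every compact subset of $U$. By softness, the coboundaries are then dense in the cocycles of $\mathsf K^2(U;\mathbb Z)$, so $\mathcal G_0=\mathcal G$. Thus $\mathcal C$ is connected but has $2^{\aleph_0}$ path components.

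**Theorem C(2) needs commutativity.** Let $G$ be the alternating group on five letters. Let $U$ be a connected locally finite $2$-complex with fundamental group $\bigoplus_{\mathbb N}G$, and let $Z$ be its one-point compactification, with types as in the previous example.

The group $G$ is simple and non-abelian, so a homomorphism $\bigoplus G\to G$ is non-trivial on at most one summand. Hence there are only countably many $G$-spaces over $Z$ up to equivalence. But the coordinate projections converge to the trivial homomorphism, and so define a family that is a product on no tail. Thus $Z$ is not rigid.
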